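\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Topological equivalence over a field]{Topological equivalence versus quasi-isomorphism over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

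\begin{abstract}
Over every field of characteristic $p>0$ we construct dg algebras which have equivalent ring spectra but are not quasi-isomorphic, even as dg rings. This answers a question of Dugger and Shipley. Connective examples exist exactly when homology is allowed to reach degree $2p-2$. We also give finite dimensional smooth examples which are not derived Morita equivalent over $\Z$. As an application, the simplicial category attached to a smooth and proper dg category by Tabuada's zig-zag does not determine that dg category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every differential graded (=dg) algebra has an Eilenberg--Mac Lane ring spectrum \cite{Shipley}. Two dg algebras are \emph{topologically equivalent} when these ring spectra are equivalent. Dugger and Shipley \cite{DS} showed that this relation governs Quillen equivalences between categories of dg modules. They also showed that it is coarser than quasi-isomorphism for dg algebras over $\Z$, while the two relations agree over $\Q$. They had no example over a field, which left the following question:
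\begin{center}
\emph{Must two topologically equivalent dg algebras over a field be quasi-isomorphic?}
\end{center}

Several results come close to it. Bay{\i}nd{\i}r \cite{Bay1} gave counterexamples over $\F_p$ to the analogous statement for $E_\infty$-algebras, distinguished by Dyer--Lashof operations. For associative algebras he gave a positive answer for dg algebras which are extended from the sphere and satisfy vanishing conditions on homology \cite{Bay2}. Bay{\i}nd{\i}r and Land \cite{BL} found infinitely many quasi-isomorphism classes of topologically equivalent dg rings with homology $\F_p[x]$. Since $\F_p[x]$ is a free algebra, only one of these classes contains an $\F_p$-algebra. The examples of non-unique enhancements over a field in \cite{RV1,RSV} concern a weaker relation, namely equivalence of triangulated categories. To our knowledge the question itself has remained open.

Our setting resembles Tabuada's comparison \cite{Tab} of dg and simplicial categories. There, the passage to simplicial categories is broken into a truncation, a Dold--Kan equivalence and a forgetful functor whose left adjoint is linearization. We use an analogous adjunction, with spectra in place of simplicial sets. If one forgets the linear structure of an algebra or bimodule and then linearizes again, the result carries \emph{two} linear structures, the old one and the new one. By construction they have the same underlying spectral object. We prove that they can differ, even over $\Z$. Let $k$ be any field of characteristic $p>0$.

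First, we describe a finite dimensional $\F_p$-algebra $R$ with no flat lift to $\Z/p^2$, see proposition~\ref{nolift}.

Next, we linearize the algebra $R$. This gives topologically equivalent dg $k$-algebras, with finite dimensional homology in degrees $0,\ldots,2p-2$, which are not quasi-isomorphic as dg rings. The bound $2p-2$ is optimal, see theorem~\ref{threshold}.

Then we linearize the diagonal bimodule of $R$. This gives topologically equivalent, finite dimensional, smooth dg $k$-algebras which are not derived Morita equivalent over $\Z$, see theorem~\ref{smooth}.

Three consequences follow in the last section. The $\Q$-algebras are the only commutative base rings over which topological equivalence implies quasi-isomorphism. A single ring spectrum can come from $2^{\aleph_0}$ quasi-isomorphism classes of dg $k$-algebras. Finally, Tabuada's zig-zag identifies some inequivalent smooth and proper dg categories.

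\section{Acknowledgments}
The proofs draw on the following earlier ideas. The two units of the dual Steenrod algebra are the source of the $E_\infty$ examples of \cite{Bay1}. The discrepancy in degree $2p$ between the topological and the derived Hochschild theories of $\F_p$ lies behind the examples of \cite{DS}. Vologodsky \cite{Vol} used obstructions to lifting modulo $p^2$ to produce functors which are $\Z$-linear but not $\F_p$-linear at the dg level. The configuration of subspaces in proposition~\ref{nolift} goes back to Lazarson \cite{Laz}; compare \cite{AZ}. Gluing along a bimodule was used to build exotic triangulated categories in \cite{RV2}.

\section{Preliminaries}
We fix a prime $p$ and a field $k$ of characteristic $p$. We write $\F=\F_p$, and $\Sp$ for the sphere spectrum. Gradings are homological and tensor products are derived. An unlabelled $\otimes$ is taken over $\F$, and $X_k=X\otimes k$.

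For a commutative ring $\Lambda$, the $\infty$-category of dg $\Lambda$-algebras is equivalent to that of $E_1$-algebras over the Eilenberg--Mac Lane spectrum of $\Lambda$. This is compatible with modules and with restriction of scalars, see \cite{Shipley} and \cite[7.1.2.13, 7.1.4.6]{HA}. We identify the two and write $\pi_*$ for homology. An object $X$ is \emph{$m$-connective} if $\pi_nX=0$ for $n<m$. Postnikov truncations are denoted by $\tau_{\leq n}$, $\tau_{\geq m}$ and $\tau_{[m,n]}$.

\begin{definition}
Two dg $k$-algebras $A$ and $B$ are:
\begin{itemize}
\item[-] \emph{topologically equivalent} if they are equivalent as $\Sp$-algebras;
\item[-] \emph{quasi-isomorphic as dg rings} if they are equivalent as $\Z$-algebras;
\item[-] \emph{Morita equivalent over $\Z$} if their dg categories of perfect modules $\per(A)$ and $\per(B)$ are quasi-equivalent as dg categories over $\Z$.
\end{itemize}
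\end{definition}

\begin{notation}
For an algebra $C$ over a commutative ring spectrum $\Lambda$, put $C^e_\Lambda=C\otimes_\Lambda C^{\op}$. When $C$ is understood, $[X,Y]_\Lambda$ is the group of homotopy classes of maps of $C^e_\Lambda$-modules. We set $\HH^n_\Lambda(C,X)=[C,X[n]]_\Lambda$. We also need the commutative ring spectra
$$E=\F\otimes_\Sp\F,\qquad E'=\F\otimes_\Z\F,\qquad \Theta=\F\otimes_E\F,\qquad \Theta'=\F\otimes_{E'}\F.$$
Thus $\Theta$ is the topological Hochschild homology of $\F$, and $\Theta'$ is its derived Hochschild homology over $\Z$. The map $E\to E'$ induces a ring map $\Theta\to\Theta'$.
\end{notation}

We quote two standard results. The first is B\"okstedt's periodicity theorem together with its algebraic counterpart.

\begin{theorem}[{\cite[IV.4.3, IV.4.4]{NS}}]\label{bok}
We have $\pi_*\Theta=\F[\sigma]$ with $|\sigma|=2$, and $\pi_*\Theta'$ is a divided power algebra over $\F$ on a class of degree $2$. In particular $\pi_{2p}\Theta'\neq0$, while the generator $\sigma^p$ of $\pi_{2p}\Theta$ maps to zero in $\pi_{2p}\Theta'$.
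\end{theorem}

\begin{theorem}[{\cite[7.3.5.1, 7.4.1.26, 7.4.1.28]{HA}}]\label{sqz}
Let $\Lambda$ be $\Sp$ or $\Z$, and let $C$ be an ordinary ring.
\begin{itemize}
\item[(i)] For an ordinary bimodule $X$, the group $\HH^2_\Lambda(C,X)$ classifies the square-zero extensions of the ring $C$ by $X$.
\item[(ii)] Let $Y$ be a $\Lambda$-algebra with homotopy in degrees $0$ and $1$, and $f:C\to\pi_0Y$ a ring homomorphism. The set of homotopy classes of $\Lambda$-algebra maps $C\to Y$ inducing $f$ is empty or a torsor under $\HH^2_\Lambda(C,\pi_1Y)$.
\end{itemize}
Both statements are natural in $C$.
\end{theorem}

The next lemma allows us to pass from $\F$ to $k$. It is trivial when $k=\F$.

\begin{lemma}\label{base}
There is a commutative ring spectrum $\Sp_k$ with $\F\otimes_\Sp\Sp_k\simeq k$. Hence $C_k\simeq C\otimes_\Sp\Sp_k$ as ring spectra for every $\F$-algebra $C$, and the functor $C\mapsto C_k$ preserves topological equivalence.
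\end{lemma}

\begin{proof}
We use \cite[5.2.5]{Ell}, which says the following. Let $D$ be a connective commutative ring spectrum and $D_0$ the quotient of $\pi_0D$ by a finitely generated ideal. Assume that $D_0$ is almost perfect over $D$ and is an $\F$-algebra with flat Frobenius. Then every relatively perfect commutative $D_0$-algebra is the base change of a commutative $D$-algebra.

Choose a $p$-basis $(x_i)$ of $k$. Let $D$ be the suspension spectrum of the free commutative monoid on the $x_i$, and $D_0=\F[x_i]=\F\otimes_\Sp D$. The hypotheses hold, since $\F$ is almost perfect over $\Sp$. By the definition of a $p$-basis, $D_0\to k$ is relatively perfect. We obtain $\Sp_k$ with $k\simeq D_0\otimes_D\Sp_k\simeq\F\otimes_\Sp\Sp_k$.
\end{proof}

\begin{remark}\label{trivialext}
The trivial square-zero extension $C\oplus X$ of an algebra by a bimodule is functorial and commutes with restriction of scalars. Its underlying ring spectrum therefore depends only on the ring spectrum $C$ and on the $C^e_\Sp$-module $X$.
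\end{remark}

\section{A non-liftable algebra}
In this section we construct the algebra from which all our examples are built.

\begin{definition}
Let $V=\F^{p+1}$. Consider the $\F$-linear category whose objects are a symbol $*$ and the non-zero subspaces $W\subseteq V$, with
$$\mathrm{Hom}(*,*)=\F,\qquad \mathrm{Hom}(*,W)=W,\qquad \mathrm{Hom}(W,W')=\F\,\iota_{W',W}\ \text{ for }W\subseteq W'.$$
All other morphism spaces are zero. Composition is given by $\iota_{W'',W'}\iota_{W',W}=\iota_{W'',W}$ and $\iota_{W',W}\,w=w$. Let $R$ be the algebra of this category. It has orthogonal idempotents $e_x$, indexed by the objects, and $e_yRe_x=\mathrm{Hom}(x,y)$.
\end{definition}

\begin{remark}\label{center}
The algebra $R$ is finite dimensional and \emph{directed}: $e_xRe_x=\F$, and the objects can be ordered so that non-zero morphisms never go down. Hence $R\otimes R^{\op}$ has finite global dimension, and projection onto $e_*Re_*$ is a ring homomorphism $\varepsilon:R\to\F$. Since the category is connected, the centre of $R$ is $\F$.
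\end{remark}

\begin{proposition}\label{nolift}
There is no ring $\wt R$ which is free over $\Z/p^2$ and satisfies $\wt R/p\wt R\cong R$.
\end{proposition}

\begin{proof}
Suppose that $\wt R$ exists. Lift the $e_x$ to orthogonal idempotents $\tilde e_x$ with sum $1$. Each $\tilde e_y\wt R\tilde e_x$ is a free $\Z/p^2$-module which reduces to $e_yRe_x$. Put $\wt V=\tilde e_V\wt R\tilde e_*$ and
$$\wt W=(\tilde e_V\wt R\tilde e_W)\cdot(\tilde e_W\wt R\tilde e_*)\subseteq\wt V.$$
The first factor is free of rank one. So $\wt W$ is the image of a map of free modules which reduces to the inclusion $W\subseteq V$. It is therefore a free direct summand of rank $\dim W$ lifting $W$.

If $W\subseteq W'$, a product of lifts of $\iota_{V,W'}$ and $\iota_{W',W}$ generates $\tilde e_V\wt R\tilde e_W$, so $\wt W\subseteq\wt{W'}$. By Nakayama's lemma and a count of ranks, $W\mapsto\wt W$ then preserves direct sum decompositions.

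Let $v_1,\ldots,v_{p+1}$ be the standard basis of $V$ and $u=\sum v_i$. Choose a generator $\tilde u$ of $\wt{\F u}$ lifting $u$, and write $\tilde u=\sum\tilde v_i$ with $\tilde v_i\in\wt{\F v_i}$. Then $\tilde v_i$ lifts $v_i$, and the $\tilde v_i$ form a basis of $\wt V$. The line $\F(u-v_i)$ lies both in $\F u\oplus\F v_i$ and in $\bigoplus_{j\neq i}\F v_j$. So its lift is generated by $\tilde u-\tilde v_i$.

Let $H\subset V$ be the hyperplane on which the sum of the coordinates vanishes. It contains every $u-v_i$. Hence $\wt H$ contains
$$\sum_{i=1}^{p+1}(\tilde u-\tilde v_i)=p\,\tilde u.$$
But $V=H\oplus\F u$, so $\wt V=\wt H\oplus(\Z/p^2)\tilde u$. This forces $p\,\tilde u=0$, a contradiction.
\end{proof}

\begin{lemma}\label{restrict}
Let $\Lambda$ be $\Sp$ or $\Z$, and let $K$ be an $\F$-vector space. The restriction map
$$\HH^2_\Lambda(R,R\otimes K)\longrightarrow\HH^2_\Lambda(\F,R\otimes K)$$
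along the unit $\F\to R$ is zero.
\end{lemma}

\begin{proof}
By theorem~\ref{sqz}(i) it suffices to prove that $p=0$ in every square-zero extension of $R$ by $R\otimes K$. Indeed, the pull-back of such an extension to $\F$ is then split by its unit.

The element $p\cdot1$ lies in the kernel $R\otimes K$ and is central. By remark~\ref{center} it equals $1\otimes z$ for some $z\in K$. If $z\neq0$, push out along a linear form $K\to\F$ sending $z$ to $1$. We obtain an extension $0\to R\to\wt R\to R\to0$ in which multiplication by $p$ maps the quotient isomorphically onto the kernel. Then $\wt R$ is free over $\Z/p^2$ with reduction $R$, which contradicts proposition~\ref{nolift}.
\end{proof}

\section{Linearized algebras}
In this section we answer the question and find the first degree in which examples occur.

\begin{definition}
Define two $k$-algebras by
$$A=\tau_{\leq2p-2}(\F\otimes_\Sp R_k),\qquad B=\tau_{\leq2p-2}(k\otimes_\Sp R).$$
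On $A$ the field $k$ acts through $R_k$, which is the old linear structure. On $B$ it acts through the left-hand factor, which is the new one.
\end{definition}

Both have finite dimensional homology, because the dual Steenrod algebra $\pi_*E$ is finite dimensional in each degree.

\begin{theorem}\label{threshold}
\begin{itemize}
\item[(i)] The dg $k$-algebras $A$ and $B$ are topologically equivalent, but they are not quasi-isomorphic as dg rings.
\item[(ii)] Topologically equivalent dg $k$-algebras with homology in degrees $0,\ldots,2p-3$ are always quasi-isomorphic as dg rings.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{threshold}}
We begin with (ii), which is a standard connectivity argument. Let $C$ be a dg $k$-algebra with homology in degrees $0,\ldots,2p-3$. The action map $\Z\otimes_\Sp C\to C$ is a map of $\Z$-algebras. As a map of spectra it is split by the unit, so its fibre is $(\Z/\Sp)\otimes_\Sp C$, where $\Z/\Sp$ is the cofibre of $\Sp\to\Z$. The first $p$-torsion in $\pi_*\Sp$ occurs in degree $2p-3$, so this fibre is $(2p-2)$-connective. Hence
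$$C\simeq\tau_{\leq2p-3}(\Z\otimes_\Sp C)$$
as $\Z$-algebras. The right-hand side depends only on the ring spectrum $C$, which proves (ii).

We turn to (i). By lemma~\ref{base} we have equivalences of ring spectra
$$\F\otimes_\Sp R_k\simeq\F\otimes_\Sp R\otimes_\Sp\Sp_k\simeq k\otimes_\Sp R.$$
So $A$ and $B$ are topologically equivalent. To tell them apart we need two lemmas.

\begin{notation}
Let $G=\tau_{\leq2p-2}(k\otimes_\Sp\F)$. For $C=\F$ or $C=R$, the map $k\otimes_\Sp C\to k\otimes_\Z C$ is bijective on $\pi_0$ and $\pi_1$, because $\Z/\Sp$ is $2$-connective. Its target has no higher homotopy. We thus have identifications of $k$-algebras
$$\tau_{\leq1}G=k\otimes_\Z\F,\qquad\tau_{\leq1}B=k\otimes_\Z R.$$
\end{notation}

\begin{lemma}\label{nosection}
The map of $k$-algebras $G\to k\otimes_\Z\F$ has no section.
\end{lemma}

\begin{proof}
For a connective $k$-algebra $C$ with $\pi_0C=k$, put $\mathrm{Bar}(C)=k\otimes_Ck$. This is functorial in $C$. Its skeletal filtration has layers $(\tau_{\geq1}C)^{\otimes_kn}[n]$ for $n\geq0$. Consider
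\begin{equation}\label{bars}
\mathrm{Bar}(k\otimes_\Sp\F)\longrightarrow\mathrm{Bar}(G)\longrightarrow\mathrm{Bar}(k\otimes_\Z\F).
\end{equation}
The cofibre of $k\otimes_\Sp\F\to G$ is $2p$-connective. So the first map in \eqref{bars} is an equivalence on the $0$-th layer and has a $(2p+n)$-connective cofibre on the $n$-th layer for $n\geq1$. It is therefore surjective on $\pi_{2p}$.

If a section existed, the second map would also be surjective on $\pi_{2p}$. But the composite \eqref{bars} is $\Theta_k\to\Theta'_k$. By theorem~\ref{bok} it is zero on $\pi_{2p}$, and $\pi_{2p}\Theta'_k\neq0$.
\end{proof}

\begin{lemma}\label{nomap}
No map of $\Z$-algebras $R\to B$ induces the inclusion $R\subseteq R_k$ on $\pi_0$.
\end{lemma}

\begin{proof}
Suppose that $s$ is such a map, and let $\bar s:R\to k\otimes_\Z R$ be its projection to $\tau_{\leq1}B$. Let $s_0:R\to k\otimes_\Z R$ be the inclusion of the right-hand factor. The bimodule $\pi_1(k\otimes_\Z R)$ is $R\otimes k$. By theorem~\ref{sqz}(ii), the maps $\bar s$ and $s_0$ differ by a class in $\HH^2_\Z(R,R\otimes k)$. By lemma~\ref{restrict}, their restrictions to $\F$ are homotopic as maps of $\Z$-algebras.

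The homomorphism $\varepsilon:R\to\F$ gives a commutative diagram
$$
\xymatrix{
\F\ar[r] & R\ar[r]^s\ar[dr]_{\bar s} & B\ar[r]^{\varepsilon}\ar[d] & G\ar[d]\\
& & k\otimes_\Z R\ar[r]^{\varepsilon} & k\otimes_\Z\F
}
$$
whose square consists of maps of $k$-algebras. Let $t:\F\to G$ be the top row. By the previous paragraph, the projection of $t$ to $k\otimes_\Z\F$ is the inclusion of the right-hand factor. The $k$-linear extension $k\otimes_\Z\F\to G$ of $t$ is then a section of the right vertical map. This contradicts lemma~\ref{nosection}.
\end{proof}

The inclusion of the right-hand factor is an algebra map $R_k\to A$ which is bijective on $\pi_0$. An equivalence of $\Z$-algebras $A\simeq B$ would therefore give a $\Z$-algebra map $R_k\to B$ which is bijective on $\pi_0$. After precomposing with a ring automorphism of $R_k$, we may assume that it induces the identity. Its restriction to $R$ contradicts lemma~\ref{nomap}. Theorem~\ref{threshold} is proved.

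\begin{remark}
If one only wants to rule out a \emph{$k$-linear} quasi-isomorphism, then $\tau_{\leq1}A$ and $\tau_{\leq1}B$ suffice. Such a quasi-isomorphism would give an $\F$-linear $\bar s$ as above. Its restriction to $\F$ would be the structure map of the $k$-algebra $k\otimes_\Z R$. This is not homotopic to $s_0|_\F$, because the $k$-linear extensions $k\otimes_\Z\F\to k\otimes_\Z R$ of the two maps are respectively zero and injective on $\pi_1$. The role of B\"okstedt's theorem is to make the difference survive over $\Z$.
\end{remark}

\section{Linearized bimodules}
We now run the same construction on bimodules. This leads to smooth examples, which can be distinguished by a Morita invariant. Recall that a dg $k$-algebra $C$ is \emph{smooth} if it is perfect over $C^e_k$.

\begin{theorem}\label{smooth}
There exist finite dimensional, connective, smooth dg $k$-algebras $A'$ and $B'$ such that:
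\begin{itemize}
\item[(i)] $A'$ has zero differential, and $\per(A')$ and $\per(B')$ have full exceptional collections;
\item[(ii)] $A'$ and $B'$ are topologically equivalent;
\item[(iii)] $A'$ and $B'$ are not Morita equivalent over $\Z$.
\end{itemize}
\end{theorem}

\subsection{Left adjoints}
In this section $[-,-]_\Lambda$ refers to $R^e_\Lambda$-modules. The ring spectrum $R^e_\Sp$ is an $E$-algebra. For a commutative $E$-algebra $C$, put $\cR(C)=C\otimes_ER^e_\Sp$. Then
$$\cR(E)=R^e_\Sp,\qquad\cR(E')=R^e_\Z,\qquad\cR(\F)=R^e_\F.$$
The forgetful functors have the following left adjoints:
$$
\xymatrix{
R^e_\F\text{-}\mathsf{Mod}\ar@<1ex>[d] & & R^e_\F\text{-}\mathsf{Mod}\ar@<1ex>[d]\\
R^e_\Sp\text{-}\mathsf{Mod}\ar@<1ex>[u]^{\F\otimes_E-} & & R^e_\Z\text{-}\mathsf{Mod}.\ar@<1ex>[u]^{\F\otimes_{E'}-}
}
$$

\begin{definition}
Let $a,b:\F\to\Theta=\F\otimes_E\F$ be the inclusions of the two factors. They are maps of commutative $E$-algebras. For a $\Theta$-module $Y$, let $Y\otimes_bR$ be the tensor product over $\F$, where $\F$ acts on $Y$ through $b$. It is a module over
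$$\Theta\otimes_b\cR(\F)\simeq\cR(\Theta).$$
We denote by $\Phi(Y)$ and $\Phi_0(Y)$ the $R^e_\F$-modules obtained from it by restriction along $\cR(a)$ and $\cR(b)$ respectively.
\end{definition}

\begin{lemma}\label{Phi}
\begin{itemize}
\item[(i)] $\Phi(Y)$ and $\Phi_0(Y)$ are equivalent as $R^e_\Sp$-modules.
\item[(ii)] $\Phi_0(Y)\simeq\bigoplus_n\pi_n(Y)\otimes R[n]$.
\item[(iii)] The functor $\Phi$ is exact, and $\pi_n\Phi(Y)=\pi_n(Y)\otimes R$ as $R$-bimodules. In particular $\Phi$ commutes with Postnikov truncations.
\item[(iv)] For every $R^e_\F$-module $X$ we have
$$[R,X]_\Sp=[\Phi(\Theta),X]_\F,\qquad[R,X]_\Z=[\Phi(\Theta'),X]_\F.$$
\end{itemize}
\end{lemma}

\begin{proof}
The two composites $\cR(E)\to\cR(\F)\rightrightarrows\cR(\Theta)$ agree, since $a$ and $b$ are maps of $E$-algebras. This gives (i).

The module $\Phi_0(Y)$ is the tensor product of the diagonal bimodule with the $\F$-module $Y$, and every $\F$-module is a sum of shifts of $\F$. This gives (ii). Statement (iii) follows from (i) and (ii), because $\pi_0R^e_\Sp=\pi_0R^e_\F$.

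Finally, $\F\otimes_ER=(\F\otimes_E\F)\otimes_bR$, with $R^e_\F$ acting through the first copy of $\F$. So $\F\otimes_ER=\Phi(\Theta)$. In the same way $\F\otimes_{E'}R=\Phi(\Theta')$, and (iv) follows by adjunction.
\end{proof}

\subsection{Postnikov invariants}
\begin{notation}
Let $\Theta_r$ be the cofibre of $\sigma^r:\Theta[2r]\to\Theta$. Its homotopy is $\F[\sigma]/\sigma^r$. The bimodule $Q=\Phi(\Theta_2)$ has a Postnikov triangle
$$R[2]\longrightarrow Q\longrightarrow R\stackrel{o}{\longrightarrow}R[3]$$
in $R^e_\F$-modules. We also put
$$M=\Phi(\Theta_{p+1}),\qquad M_0=\Phi_0(\Theta_{p+1})\simeq\bigoplus_{i=0}^pR[2i].$$
By lemma~\ref{Phi}(i), $M$ and $M_0$ are equivalent as $R^e_\Sp$-modules.
\end{notation}

\begin{lemma}\label{o}
The class $o\in[R,R[3]]_\F$ is not zero.
\end{lemma}

\begin{proof}
Otherwise $R[2]\to Q$ has a retraction. We then obtain a map $c:\Phi(\Theta)\to Q\to R[2]$ which is bijective on $\pi_2$. By lemma~\ref{Phi}(iv), $c$ is a class in $\HH^2_\Sp(R,R)$. Its restriction to $\HH^2_\Sp(\F,R)$ is adjoint to the map of $\F$-modules
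$$\Theta=\F\otimes_E\F\longrightarrow\F\otimes_ER\stackrel{c}{\longrightarrow}R[2].$$
This map sends $\sigma$ to $c(\sigma\otimes1)\neq0$, which contradicts lemma~\ref{restrict}.
\end{proof}

\begin{proposition}\label{key}
Every map of $R^e_\Z$-modules $R\to M$ is zero on $\pi_0$.
\end{proposition}

\begin{proof}
By lemma~\ref{Phi}(iv), such a map corresponds to an $R^e_\F$-linear map $\Phi(\Theta')\to M$ with the same effect on $\pi_0$. Since $\sigma^p$ vanishes in $\pi_*\Theta'$, the unit $\Theta\to\Theta'$ extends to a map of $\Theta$-modules $\Theta_p\to\Theta'$. Composing, we obtain an $R^e_\F$-linear map
$$\varphi:\Phi(\Theta_p)\longrightarrow\Phi(\Theta_{p+1}),$$
again with the same effect on $\pi_0$. For $0\leq i\leq p-1$, identify $\pi_{2i}$ of both sides with $R$ by means of $\sigma^i$. By remark~\ref{center}, $\pi_{2i}\varphi$ is a scalar $z_i\in\F$. We must show that $z_0=0$.

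If $i+2\leq r$, multiplication by $\sigma^i$ induces an equivalence $\Theta_2[2i]\simeq\tau_{[2i,2i+2]}\Theta_r$. Hence
$$\tau_{[2i,2i+2]}\Phi(\Theta_r)\simeq Q[2i].$$
For $0\leq i\leq p-2$, the truncation of $\varphi$ to this range is thus, up to shift, an endomorphism of $Q$ inducing $z_i$ on $\pi_0$ and $z_{i+1}$ on $\pi_2$. Naturality of the Postnikov triangle gives $z_i\,o=z_{i+1}\,o$.

For $i=p-1$ the source of $\varphi$ has no homotopy in degree $2p$. The truncation is then, up to shift, a map $R\to Q$ inducing $z_{p-1}$ on $\pi_0$. So $z_{p-1}\,o=0$. It follows that $z_0\,o=0$, and $z_0=0$ by lemma~\ref{o}.
\end{proof}

\begin{corollary}\label{count}
The $k$-vector spaces $[R,M\otimes k]_\Z$ and $[R,M_0\otimes k]_\Z$ are finite dimensional, and the first has strictly smaller dimension than the second.
\end{corollary}

\begin{proof}
The complex $\Phi(\Theta')$ is connective, with finite dimensional homology in each degree. It therefore has a connective resolution by finitely generated projective modules over the finite dimensional algebra $R^e_\F$. Let $X$ be an $R^e_\F$-module with finite dimensional total homology. By lemma~\ref{Phi}(iv), $[R,X]_\Z$ is finite dimensional and $[R,X\otimes k]_\Z=[R,X]_\Z\otimes k$. So we may assume that $k=\F$.

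Put $h_i=\dim[R,R[2i]]_\Z$. Then $h_0=1$ and $\dim[R,M_0]_\Z=h_0+\cdots+h_p$. By proposition~\ref{key}, the map $[R,M]_\Z\to[R,\tau_{\leq0}M]_\Z$ is zero. So $[R,M]_\Z$ is a quotient of $[R,\tau_{\geq2}M]_\Z$. The Postnikov layers of $\tau_{\geq2}M$ are $R[2],\ldots,R[2p]$, whence $\dim[R,M]_\Z\leq h_1+\cdots+h_p$.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Since $R^e_\F$ has finite global dimension, we may represent $M$ by a finite dimensional complex of bimodules in non-negative degrees. We represent $M_0$ by $\bigoplus_{i=0}^pR[2i]$ with zero differential. For $X=M$ or $X=M_0$, put
$$P=R\oplus X[2p+1],\qquad T(X)=\begin{pmatrix}R&P\\0&R\end{pmatrix}.$$
Thus $T=T(X)$ is the trivial square-zero extension of $D=R\times R$ by $P$. We define
$$A'=T(M_0)_k,\qquad B'=T(M)_k.$$

These dg algebras are finite dimensional and connective, and $A'$ has zero differential. They are directed with respect to the idempotents of $D$, so the corresponding projective modules form full exceptional collections. There is a triangle of $T$-bimodules
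\begin{equation}\label{resolution}
T\otimes_DP\otimes_DT\longrightarrow T\otimes_DT\longrightarrow T.
\end{equation}
Indeed, the middle term is the direct sum of the first row and the second column of $T$, and these overlap in $P$. As $D$ and $P$ are perfect over $D^e_\F$, the triangle shows that $T$ is smooth, and hence so is $T_k$. This proves (i) and the properties listed before it.

Statement (ii) follows from lemma~\ref{Phi}(i), remark~\ref{trivialext} and lemma~\ref{base}.

For (iii), let $\cO$ be a Cohen ring of $k$, that is, a discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $k$. Every $k$-algebra is an $\cO$-algebra, and $T_k=T\otimes_\Z\cO$. The next lemma replaces $\Z$ by $\cO$. It is not needed when $k=\F$, where one can take $\Z$ itself in place of $\cO$.

\begin{lemma}\label{Olinear}
If $A'$ and $B'$ are Morita equivalent over $\Z$, then they are Morita equivalent over $\cO$.
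\end{lemma}

\begin{proof}
Let $\Psi:\per(A')\to\per(B')$ be a quasi-equivalence over $\Z$. Let $C$ be the dg $k$-algebra of endomorphisms of the generator $\Psi(A')$. Then $C$ is Morita equivalent to $B'$ over $k$, and $\Psi$ gives an equivalence of $\Z$-algebras $\psi:A'\to C$.

The ring $\pi_0A'$ is the ring of upper triangular $2\times2$ matrices over $R_k$, so its centre is $k$. The centre $\psi(k)$ of $\pi_0C$ is therefore a field which contains the scalars $k\cdot1$. It has finite degree $d$ over them, since $\pi_0C$ is finite dimensional.

We claim that $d=1$. Consider the Euler form of $\per(B')$, computed with dimensions over $k$. In the basis of $K_0$ given by the exceptional collection of $B'$, its matrix is triangular with diagonal entries $1$. The images under $\Psi$ of the exceptional objects of $A'$ give another basis. In this basis the matrix is triangular with diagonal entries $d$. The determinant does not depend on the basis, so $d=1$.

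Now restrict $\psi$ to $T(M_0)$ and extend it $\cO$-linearly. We get a map of $\cO$-algebras
$$\psi':A'=T(M_0)\otimes_\Z\cO\longrightarrow C,$$
given on homology by $x\otimes\lambda\mapsto\lambda\,\psi(x\otimes1)$. Since $\psi(k)=k\cdot1$, this is the bijection $\pi_*\psi$ composed with the automorphism of $\pi_*T(M_0)\otimes k$ induced by a field automorphism of $k$. So $\psi'$ is an equivalence.
\end{proof}

Hochschild cohomology over $\cO$ is invariant, as an $\cO$-module, under Morita equivalence over $\cO$, see \cite{Keller,Toen}. It remains to compute it. By extension of scalars,
$$\HH^n_\cO(T_k,T_k)=\HH^n_\Z(T,T_k),$$
where $\cO$ acts on the coefficients $T_k=T\otimes k$ through $\cO\to k$. Mapping \eqref{resolution} into $T_k$, as modules over $T^e_\Z$, gives exact sequences
$$\HH^{n-1}_\Z(R,R_k)^{2}\to[P,P_k[n-1]]_\Z\to\HH^n_\Z(T,T_k)\to\HH^n_\Z(R,R_k)^{2}.$$
Take $n=-2p$. The outer terms vanish, since Hochschild cohomology of $R$ with discrete coefficients is zero in negative degrees. Hence
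$$\HH^{-2p}_\cO(T_k,T_k)\cong\big[R[2p+1]\oplus X[4p+2],\ R_k\oplus X_k[2p+1]\big]_\Z\cong[R,X_k]_\Z.$$
The other three summands vanish for connectivity reasons, because $X$ has homotopy only in degrees $0,\ldots,2p$. By corollary~\ref{count}, these $\cO$-modules have different finite lengths for $X=M_0$ and $X=M$. With lemma~\ref{Olinear} this proves (iii), and theorem~\ref{smooth} follows.

\section{The global picture}
For a $k$-algebra we have considered three levels of structure, related by adjunctions
$$
\xymatrix{
k\text{-}\mathsf{Alg}\ar@<1ex>[d]\\
\Z\text{-}\mathsf{Alg}\ar@<1ex>[u]^{k\otimes_\Z-}\ar@<1ex>[d]\\
\Sp\text{-}\mathsf{Alg}.\ar@<1ex>[u]^{\Z\otimes_\Sp-}
}
$$
We have shown that the lower forgetful functor identifies inequivalent objects even on the image of the upper one. This settles the question over every base ring.

\begin{corollary}
Let $\Lambda$ be a commutative ring. Topologically equivalent dg $\Lambda$-algebras are always quasi-isomorphic as dg rings if and only if $\Lambda$ is a $\Q$-algebra.
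\end{corollary}

\begin{proof}
If $\Lambda$ is a $\Q$-algebra, then $C\simeq\Z\otimes_\Sp C$ for every dg $\Lambda$-algebra $C$; this case is in \cite{DS}. Otherwise some prime $p$ lies in a maximal ideal of $\Lambda$, and we apply theorem~\ref{threshold} to the residue field.
\end{proof}

\begin{corollary}
There are $2^{\aleph_0}$ connective dg $k$-algebras, finite dimensional in each degree, which are all topologically equivalent and no two of which are quasi-isomorphic as dg rings.
\end{corollary}

\begin{proof}
For a set $I$ of positive integers, put $X_j=M$ if $j\in I$ and $X_j=M_0$ if $j\notin I$. Form the trivial square-zero extension
$$C_I=\Big(R\oplus\bigoplus_{j\geq1}X_j[(2p+1)j]\Big)_k.$$
These algebras are topologically equivalent, by remark~\ref{trivialext} and lemma~\ref{base}. We show that the dg ring $C=C_I$ determines $I$.

Fix $j\geq1$ and put $n=(2p+1)j$. Consider the map of $C^e_\Z$-modules
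$$\tau_{[n,n+2p]}C\longrightarrow(\pi_nC)[n].$$
Up to shift it is $X_j\otimes k\to R_k$, with $C$ acting through $C\to R_k$. If $j\notin I$, it has a section.

If $j\in I$, it has none. Indeed, restrict a section along $R\to C$. Then compose it with $R\to R_k$ and with the map $M\otimes k\to M$ given by a linear retraction $k\to\F$. The result is a map of $R^e_\Z$-modules $R\to M$ which is the identity on $\pi_0$, against proposition~\ref{key}.
\end{proof}

We end by returning to \cite{Tab}. The zig-zag constructed there attaches to a dg category $\cC$ a simplicial category $\mathsf{S}(\cC)$. It is the underlying simplicial category of a simplicial $k$-linear category whose normalization is quasi-equivalent to $\tau_{\geq0}\cC$.

\begin{corollary}
Over every field of positive characteristic there are smooth and proper pretriangulated dg categories $\cC$ and $\cC'$ which are not quasi-equivalent, even over $\Z$, although $\mathsf{S}(\cC)$ and $\mathsf{S}(\cC')$ are Dwyer--Kan equivalent.
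\end{corollary}

\begin{proof}
Take $\cC=\per(A')$ and $\cC'=\per(B')$. By theorem~\ref{smooth} they are smooth, proper and not quasi-equivalent over $\Z$.

By \cite[2.11]{SS}, $\mathsf{S}(\cC)$ can be computed by applying the Dold--Kan functor to $\tau_{\geq0}\cC$, with composition defined by the Alexander--Whitney map. Its coherent nerve is then equivalent to the dg nerve of $\cC$ \cite[1.3.1.17]{HA}. The dg nerve of $\per(A')$ is the $\infty$-category of perfect modules over the ring spectrum of $A'$, and likewise for $B'$. These ring spectra are equivalent by theorem~\ref{smooth}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} P.~Achinger and M.~Zdanowicz, \emph{Some elementary examples of non-liftable varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{Bay1} H.~\"O.~Bay{\i}nd{\i}r, \emph{Topological equivalences of $E_\infty$ differential graded algebras}, Algebr. Geom. Topol. \textbf{18} (2018).

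\bibitem{Bay2} H.~\"O.~Bay{\i}nd{\i}r, \emph{Extension DGAs and topological equivalences}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem{BL} H.~\"O.~Bay{\i}nd{\i}r and M.~Land, \emph{Towards the classification of DGAs with polynomial homology}, preprint (2025).

\bibitem{DS} D.~Dugger and B.~Shipley, \emph{Topological equivalences for differential graded algebras}, Adv. Math. \textbf{212} (2007).

\bibitem{Keller} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint (2003).

\bibitem{Laz} T.~Lazarson, \emph{The representation problem for independence functions}, J. London Math. Soc. \textbf{33} (1958).

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{Ell} J.~Lurie, \emph{Elliptic Cohomology II: Orientations}, preprint (2018).

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

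\bibitem{RSV} A.~Rizzardo, J.~Symons and M.~Van den Bergh, \emph{New examples of non-unique enhancements for triangulated categories}, arXiv:2603.25117.

\bibitem{RV1} A.~Rizzardo and M.~Van den Bergh, \emph{A note on non-unique enhancements}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{RV2} A.~Rizzardo and M.~Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. \textbf{191} (2020).

\bibitem{SS} S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal model categories}, Algebr. Geom. Topol. \textbf{3} (2003).

\bibitem{Shipley} B.~Shipley, \emph{$H\Z$-algebra spectra are differential graded algebras}, Amer. J. Math. \textbf{129} (2007).

\bibitem{Tab} G.~Tabuada, \emph{Differential graded versus simplicial categories}, Topology Appl. \textbf{157} (2010).

\bibitem{Toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

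\bibitem{Vol} V.~Vologodsky, \emph{Triangulated endofunctors of the derived category of coherent sheaves which do not admit DG liftings}, Arnold Math. J. \textbf{5} (2019).

\end{thebibliography}

\end{document}
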